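\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Comment}[Theorem]{Comment}
\newtheorem{Question}{Question}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Flip}{\operatorname{Flip}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\barr}{\mathrm{bar}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bk}{\mathbb{K}}
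\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Aa}{\mathcal{A}_\infty}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}

\title[A linear half-twist formula for the $R$-matrix]{A linear half-twist formula for the $R$-matrix of a symmetrizable Kac-Moody algebra, and its crystal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tingley expressed the $R$-matrix of a symmetrizable Kac-Moody algebra in terms of a bar-linear half-twist. We give a formula in which the half-twist is linear, and is defined by reading words backwards. On any tensor product of irreducible integrable highest weight representations this half-twist permutes a global basis, up to explicit signs and powers of $q$, and the permutation is built from Kashiwara's involution. In particular, Drinfeld's unitarized $R$-matrix preserves crystal lattices and induces the crystal commutor, up to sign, in every symmetrizable type. Kamnitzer and Tingley had proved this in finite type.
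\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra. When $\g$ is of finite type, a theorem of Kirillov-Reshetikhin \cite{KR} and Levendorskii-Soibelman \cite{LS} writes the $R$-matrix of $U_q(\g)$ as
\begin{equation} \label{eq:KR}
R=(X_V^{-1}\otimes X_W^{-1})X_{V\otimes W},
\end{equation}
where the ``half-twist'' $X$ is a lift of the longest element of the Weyl group. Tingley \cite[Theorem 4.1]{T2} found a substitute that holds for all $\g$, namely
\begin{equation} \label{eq:Tingley}
R=(\Theta_V^{-1}\otimes\Theta_W^{-1})\Theta_{V\otimes W}.
\end{equation}
Here $\Theta$ is a rescaled bar involution, so it inverts $q$.

In finite type, Equation (\ref{eq:KR}) carries information that is not visible in Equation (\ref{eq:Tingley}). Kamnitzer and Tingley \cite{KT2} used it to prove that Drinfeld's unitarized $R$-matrix has a limit at $q=\infty$, and that up to sign this limit is the crystal commutor of Henriques and Kamnitzer \cite{HK}. The commutor can be defined for all $\g$ by means of Kashiwara's involution $*$ \cite{KT1}, and Savage \cite{Sav} showed with quiver varieties that it is always a coboundary structure. Relating it to the $R$-matrix outside finite type was posed as a problem in \cite[Section 5]{T2}, and to our knowledge has remained open.

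In this note we prove a stronger half-twist formula, which solves that problem. For a sequence $\bl=(\lambda_1,\ldots,\lambda_n)$ of dominant weights, let $V_\bl=V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_n}$, and let $\bl^\op$ be the reversed sequence. The multiplicity spaces of $V_\bl$ are spanned by words in the $F_i$ and the highest weight vectors. Reversing these words defines a linear isomorphism $T_\bl:V_\bl\to V_{\bl^\op}$, with no reference to the Weyl group or to $R$. We show that, on $V_\bl\otimes V_\bmu$,
\begin{equation} \label{eq:intro1}
\Flip\circ R=(T_\bmu^{-1}\otimes T_\bl^{-1})\,T_{\bl\bmu}.
\end{equation}
We then compute $T_\bl$ completely. There is a global basis $\{A(b)\}$ of $V_\bl$, indexed by the tensor product of the crystals, such that
\begin{equation} \label{eq:intro2}
T_\bl A(b)=(-1)^{\hgt(\lambda_1+\cdots+\lambda_n-\nu)}\,q^{(\nu,\nu)/2+(\nu,\rho)}\,A(s_\bl(b)).
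\end{equation}
Here $\nu$ is the highest weight of the component containing $b$, and $s_\bl$ reverses the tensor factors using the crystal commutor. Equation (\ref{eq:intro2}) is exact at generic $q$, with no lower order terms. At $q=\infty$ it extends the theorem of Kamnitzer and Tingley to all $\g$, and gives an algebraic proof of Savage's theorem. At $q=1$ it splits a tensor square into its symmetric and exterior parts.

The operator $\Theta$ is diagonal in the same basis. We thereby recover Equation (\ref{eq:Tingley}), and also see that the earlier construction of \cite{T1} gives the standard $R$-matrix for every $\g$. This answers \cite[Question 1]{T1}, which was left open in \cite{T2}. Our $T_\bl$ depends on the factorization of $V_\bl$, and not only on the underlying representation. Some such dependence is necessary: we show that Equation (\ref{eq:KR}) has no natural linear solution unless $\g$ is of finite type.

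Equation (\ref{eq:intro2}) has several relatives in finite type besides \cite{KT2}. The longest element of a finite Coxeter group permutes the Kazhdan-Lusztig basis of a cell module up to sign \cite{BZ,M,St}, and there are similar results for the braid group of a finite type $\g$ acting on its representations \cite{HLLY,GY}. The arguments below use no longest element of the Weyl group of $\g$. They do rely on the canonical bases of tensor products, due to Lusztig \cite[Chapter 27]{L} and, in Kac-Moody type, to Bao and Wang \cite{BW}.

Section \ref{background} collects conventions and the results we quote. In Section \ref{makeT} we construct $T$ and the basis $A$. Section \ref{main} contains the main result (Theorem \ref{main_th}) and its corollaries. In Section \ref{future} we prove that Equation (\ref{eq:KR}) forces finite type, and raise two questions.

\section{Background} \label{background}

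\subsection{Conventions}
Our notation is mostly that of \cite{T2}.

$\bullet$ $\g$ is a symmetrizable Kac-Moody algebra with linearly independent simple roots $\alpha_i$ and linearly independent simple coroots $H_i$, for $i$ in a finite set $I$. $P$ is a weight lattice of finite rank containing the simple roots and fundamental weights.

$\bullet$ $(\cdot,\cdot)$ is a $\bq$-valued symmetric form on $P$ with $(\alpha_i,\gamma)=d_i\langle H_i,\gamma\rangle$, where the $d_i$ are positive integers. We put $q_i=q^{d_i}$ and fix $\rho\in P$ with $\langle H_i,\rho\rangle=1$ for all $i$.

$\bullet$ $\hgt(\sum n_i\alpha_i)=\sum n_i$, and $\gamma>\gamma'$ means that $\gamma-\gamma'$ is a nonempty sum of simple roots.

$\bullet$ $\kappa(\gamma)=(\gamma,\gamma)/2+(\gamma,\rho)$. Thus
\begin{equation} \label{eq:kappa}
\kappa(\gamma+\gamma')=\kappa(\gamma)+\kappa(\gamma')+(\gamma,\gamma'),\qquad \kappa(-\alpha_i)=0.
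\end{equation}

$\bullet$ The base field is $\bk=\bq(q^{1/k})$, where $k$ is chosen so that $(P,P)\subset\frac2k\bz$. $\Aa\subset\bk$ is the ring of functions regular at $q^{1/k}=\infty$, and $\mm$ is its maximal ideal. $\ZZ=\bz[q,q^{-1}]$.

$\bullet$ $U_q(\g)$ is the quantized enveloping algebra over $\bk$. The element $K_i$ acts on vectors of weight $\gamma$ by $q^{(\alpha_i,\gamma)}$, and
\begin{equation} \label{eq:coproduct}
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes 1+K_i^{-1}\otimes F_i.
\end{equation}

$\bullet$ $U^+$ and $U^-$ are the subalgebras generated by the $E_i$ and by the $F_i$. $U^-_\ZZ$ is the $\ZZ$-algebra generated by the divided powers $F_i^{(r)}=F_i^r/[r]_i!$, where $[r]_i=(q_i^r-q_i^{-r})/(q_i-q_i^{-1})$.

$\bullet$ $x\mapsto x^*$ is the $\bk$-linear anti-automorphism of $U^-$ fixing each $F_i$. The map $x\mapsto\bar x$ is the $\bq$-algebra involution of $U_q(\g)$ which fixes $E_i$ and $F_i$ and inverts $q^{1/k}$ and the Cartan generators.

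$\bullet$ A representation is a type 1 integrable module with finite dimensional weight spaces, whose weights are bounded above by finitely many elements of $P$. Representations are closed under tensor product and are completely reducible \cite[Chapter 6]{L}.

$\bullet$ $V_\lambda$ is the irreducible representation of dominant highest weight $\lambda$, with a fixed highest weight vector $v_\lambda$, and $V_\lambda^\ZZ=U^-_\ZZ v_\lambda$. The annihilator of $v_\lambda$ in $U^-$ is $\sum_iU^-F_i^{\langle H_i,\lambda\rangle+1}$. A vector killed by every $E_i$ is called singular.

$\bullet$ For a sequence $\bl=(\lambda_1,\ldots,\lambda_n)$ of dominant weights, $|\bl|=\sum_j\lambda_j$, $\bl'=(\lambda_2,\ldots,\lambda_n)$ and $\bl^\op=(\lambda_n,\ldots,\lambda_1)$. Concatenation is written $\bl\bmu$. We set $V_\bl=\bigotimes_jV_{\lambda_j}$ and $V_\bl^\ZZ=\bigotimes_jV^\ZZ_{\lambda_j}$. $\Rev$ reverses the order of the tensor factors, and is written $\Flip$ when there are two.

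\subsection{The $R$-matrix}
Let $D$ act on a tensor product of weight vectors by $D(v\otimes w)=q^{(\wt v,\wt w)}v\otimes w$. The next statement is \cite[Chapters 4 and 32]{L}, rewritten for the coproduct (\ref{eq:coproduct}), which is opposite to the one used there. See also \cite[Section 2.2]{T2}.

\begin{Proposition} \label{goodR}
The standard $R$-matrix is $R=D\,\Xi$, where
\[
\Xi=1\otimes1+\sum_{\beta>0}\Xi_\beta,\qquad \Xi_\beta\in U^+_\beta\otimes U^-_{-\beta},\qquad \Xi_{\alpha_i}=(q_i-q_i^{-1})E_i\otimes F_i,
\]
and $\Xi\,\Delta(x)=\overline{\Delta(\bar x)}\,\Xi$ for all $x\in U_q(\g)$. The maps $\sigma^{br}_{V,W}=\Flip\circ R$ form a braiding on the category of representations.
\end{Proposition}

In particular, for any weight vector $w$,
\begin{equation} \label{eq:Rhigh}
\sigma^{br}(v_\lambda\otimes w)=q^{(\lambda,\wt w)}\,w\otimes v_\lambda.
\end{equation}

Let $\tau_\bl:V_\bl\to V_{\bl^\op}$ be the action of the half-twist braid on $n$ strands, that is, of the reduced positive lift of the longest permutation. It is the identity if $n=1$, and
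\begin{equation} \label{eq:tau}
\tau_{\bl\bmu}=(\tau_\bmu\otimes\tau_\bl)\circ\sigma^{br}_{V_\bl,V_\bmu},
\end{equation}
because the right side is also given by a positive braid in which every two strands cross exactly once.

\begin{Definition} \label{drdef}
Let $Q^{1/2}_V$ be the automorphism of $V$ which acts on each copy of $V_\nu$ by $q^{\kappa(\nu)}$. Drinfeld's commutor is
\[
\sigma^{dr}_{V,W}=\sigma^{br}_{V,W}\circ(Q_V^{1/2}\otimes Q_W^{1/2})\circ Q_{V\otimes W}^{-1/2}.
\]
\end{Definition}

This is $\Flip\circ\bar R$, where $\bar R=R(R^{op}R)^{-1/2}$ is the unitarized $R$-matrix of \cite{D}, written as in \cite[Section 4.3]{KT2}.

\subsection{Crystal bases and the crystal commutor} \label{crystals}
We use crystal bases $(\LL,B)$ at $q=\infty$, so $\LL$ is an $\Aa$-lattice and $B$ is a basis of $\LL/\mm\LL$. The crystal basis of $V_\lambda$ generated by $v_\lambda$ is $(\LL_\lambda,B_\lambda)$, with highest weight element $b_\lambda$, and $B_\infty$ is the crystal of $U^-$. We need the following results of Kashiwara, whose $q$ is our $q^{-1}$.

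\begin{Theorem}[\cite{K1,K2,K3}] \label{Kash}
\mbox{}
\begin{enumerate}
\item \label{Ktensor} A tensor product of crystal bases is a crystal basis.
\item \label{Kunique} A representation with a crystal basis is isomorphic to a direct sum of triples $(V_\nu,\LL_\nu,B_\nu)$.
\item \label{Kglobal} $U^-_\ZZ$ has a $\ZZ$-basis $\{G(a):a\in B_\infty\}$ of bar-invariant weight vectors, called the global basis. The set $B_\lambda$ is identified with $\{a\in B_\infty:G(a)v_\lambda\ne0\}$. The vectors $G(a)v_\lambda$ for $a\in B_\lambda$ form a $\ZZ$-basis of $V^\ZZ_\lambda$ and an $\Aa$-basis of $\LL_\lambda$, and $G(a)v_\lambda$ has residue $a$.
\item \label{Kstar} There is an involution $*$ of $B_\infty$ such that $G(a)^*=G(a^*)$.
\item \label{Khigh} The highest weight elements of $B_\lambda\otimes B_\mu$ are the $b_\lambda\otimes a$ with $a\in B_\mu$ and $a^*\in B_\lambda$.
\end{enumerate}
\end{Theorem}

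Part (\ref{Khigh}) combines the tensor product rule with \cite[Proposition 8.2]{K3}; see \cite{KT1}. For an element $b$ of a crystal basis, $\hw(b)$ denotes the highest weight of its connected component. We write $(\LL_\bl,B_\bl)$ for the tensor product crystal basis of $V_\bl$.

\begin{Definition}[\cite{KT1}] \label{crdef}
The crystal commutor $\sigma^{cr}:B_\lambda\otimes B_\mu\to B_\mu\otimes B_\lambda$ is the crystal isomorphism which sends each highest weight element $b_\lambda\otimes a$ to $b_\mu\otimes a^*$. For general $B$ and $B'$, the map $\sigma^{cr}_{B,B'}$ is defined by applying this to each pair of connected components.
\end{Definition}

Define $s_\bl:B_\bl\to B_{\bl^\op}$ to be the identity if $n=1$, and otherwise
\begin{equation} \label{eq:sdef}
s_\bl=(s_{\bl'}\otimes\Id)\circ\sigma^{cr}_{B_{\lambda_1},B_{\bl'}}.
\end{equation}

\subsection{A lemma on multiplicity spaces}
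For a representation $V$, set
\[
M(V)=V\Big/\sum_iF_iV,
\]
and write $[v]$ for the class of $v$. By complete reducibility, $V$ is the direct sum of $\sum_iF_iV$ and the space of singular vectors. Let $\pi$ be the projection onto the latter, so that $\pi(v)$ is the only singular vector in the class $[v]$. Passing to $M$ gives a bijection between module maps $V\to W$ and weight preserving linear maps $M(V)\to M(W)$.

We prefer $M(V)$ to the space of singular vectors because of the following form of the antipode identity.

\begin{Lemma} \label{slide}
Let $v\in V$ have weight $\gamma$, let $w\in W$, and let $x\in U^-$ have weight $-\beta$. Then in $M(V\otimes W)$,
\[
[xv\otimes w]=(-1)^{\hgt\beta}\,q^{\kappa(\gamma-\beta)-\kappa(\gamma)}\,[v\otimes x^*w].
\]
\end{Lemma}

\begin{proof}
The class of $F_i(v\otimes w)=F_iv\otimes w+q^{-(\alpha_i,\gamma)}v\otimes F_iw$ is zero, and $-(\alpha_i,\gamma)=\kappa(\gamma-\alpha_i)-\kappa(\gamma)$ by Equation (\ref{eq:kappa}). This is the case $x=F_i$. For a monomial $x$, move the generators across one at a time, starting with the leftmost. They arrive in the opposite order, and the exponents telescope.
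\end{proof}

\section{Constructing the system of isomorphisms $T$} \label{makeT}

We first present $M(V_\bl)$ by generators and relations. The presentation is symmetric under reversal, which gives $T_\bl$. It is also symmetric under $q\mapsto q^{-1}$, which leads to the basis $A$.

\subsection{Words}

\begin{Definition}
Let $\WW_\bl=(U^-)^{\otimes(n+1)}$. A pure tensor of weight vectors is called a word, and is written
\[
\omega=x_0\,\sv_{\lambda_1}\,x_1\,\sv_{\lambda_2}\cdots x_{n-1}\,\sv_{\lambda_n}\,x_n,
\]
where the $\sv_{\lambda_j}$ are formal separators. Its weight is $|\bl|+\sum_j\wt x_j$, and it is integral if every $x_j$ lies in $U^-_\ZZ$. Set
\[
\omega^*=x_n^*\,\sv_{\lambda_n}\cdots x_1^*\,\sv_{\lambda_1}\,x_0^*\in\WW_{\bl^\op},\qquad
\bar\omega=\bar x_0\,\sv_{\lambda_1}\,\bar x_1\cdots\sv_{\lambda_n}\,\bar x_n\in\WW_\bl.
\]
Define $\ev:\WW_\bl\to V_\bl$ recursively. For $n=0$, let $\ev(x)=x\cdot1$ in the trivial representation $\bk$. For $n\geq 1$ and $\omega'\in\WW_{\bl'}$, let
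\[
\ev(x_0\,\sv_{\lambda_1}\,\omega')=x_0\big(v_{\lambda_1}\otimes\ev(\omega')\big).
\]
We abbreviate $[\ev(\omega)]$ to $[\omega]$.
\end{Definition}

\begin{Comment}
The idea of treating highest weight vectors as extra letters is not new. It underlies Webster's tensor product algebras \cite{W} and the framed quivers in \cite{Li}. The spanning statement below appears in \cite[Section 2.1]{BW}. For $n=2$ the resulting description of $M(V_\bl)$ is a quantum form of the classical one in \cite{PRV}.
\end{Comment}

\begin{Lemma} \label{present}
The map $\ev$ is surjective, and the images of the integral words span $V_\bl^\ZZ$ over $\ZZ$. The kernel of $\ev$ is spanned by
\begin{enumerate}
\item[(a)] the words with $x_n\in U^-F_i$ for some $i$, and
\item[(b)] the elements obtained from a word by replacing one separator $\sv_{\lambda_j}$ with
\[
\sum_{r+t=\langle H_i,\lambda_j\rangle+1}(-1)^tF_i^{(r)}\,\sv_{\lambda_j}\,F_i^{(t)}\quad\text{for some } i.
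\]
\end{enumerate}
The kernel of $\WW_\bl\to M(V_\bl)$ is spanned by these together with
\begin{enumerate}
\item[(c)] the words with $x_0\in F_iU^-$ for some $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $W$ be a representation, and $y$ a weight vector in any weight module. By Equation (\ref{eq:coproduct}), for $x\in U^-_{-\beta}$ and $w\in W$,
\begin{equation} \label{eq:triangle}
x(y\otimes w)=xy\otimes w+\sum x'y\otimes x''w,
\end{equation}
where $x'\in U^-_{-\beta'}$ with $\beta'<\beta$, and $x''\in U^-$. If $x\in U^-_\ZZ$, we can take $x',x''\in U^-_\ZZ$. Induction on $\hgt\beta$ now gives
\begin{equation} \label{eq:generate}
U^-(y\otimes W)=(U^-y)\otimes W,\qquad U^-_\ZZ(v_{\lambda_1}\otimes V^\ZZ_{\bl'})=V^\ZZ_\bl.
\end{equation}
The first sentence of the Lemma follows by induction on $n$.

Let $\widetilde V$ be the Verma module of highest weight $\lambda$, with generator $\tilde v$, and put $m_i=\langle H_i,\lambda\rangle$. By Equation (\ref{eq:triangle}), the map $x\otimes w\mapsto x(\tilde v\otimes w)$ is a bijection $U^-\otimes W\to\widetilde V\otimes W$. By Equation (\ref{eq:generate}), the kernel of $\widetilde V\otimes W\to V_\lambda\otimes W$ is $\sum_iU^-(F_i^{(m_i+1)}\tilde v\otimes W)$. For all $p\geq0$,
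\[
F_i^{(p)}\tilde v\otimes w=\sum_{r+t=p}(-1)^tq_i^{-t(m_i+1-p)}F_i^{(r)}\big(\tilde v\otimes F_i^{(t)}w\big).
\]
This follows by induction on $p$ from $q_i^{-t}[r]_i+q_i^r[t]_i=[r+t]_i$ and
\[
[p+1]_i\,F_i^{(p+1)}\tilde v\otimes w=F_i\big(F_i^{(p)}\tilde v\otimes w\big)-q_i^{2p-m_i}F_i^{(p)}\tilde v\otimes F_iw.
\]
Taking $p=m_i+1$, we find that the kernel of the map $U^-\otimes W\to V_\lambda\otimes W$ given by $x\otimes w\mapsto x(v_\lambda\otimes w)$ is spanned by the elements
\begin{equation} \label{eq:serre}
\sum_{r+t=m_i+1}(-1)^t\,xF_i^{(r)}\otimes F_i^{(t)}w.
\end{equation}

For $n=0$ the kernel of $\ev$ is spanned by (a). For $n\geq1$, $\ev$ is the composite of the surjections $U^-\otimes\WW_{\bl'}\to U^-\otimes V_{\bl'}\to V_\bl$. By induction, the kernel of the first is spanned by (a) and by (b) with $j\geq2$. Since $\ev$ commutes with left multiplication by $U^-$, the elements (b) with $j=1$ map onto a spanning set (\ref{eq:serre}) for the kernel of the second. Finally, the span of (c) maps onto $\sum_iF_iV_\bl$.
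\end{proof}

\subsection{The half-twist}
The map $\omega\mapsto\omega^*$ interchanges relations (a) and (c), and preserves relations (b) up to sign. It therefore descends to a weight preserving isomorphism $M(V_\bl)\to M(V_{\bl^\op})$, and the next definition makes sense.

\begin{Definition} \label{Tdef}
$Y_\bl:V_\bl\to V_{\bl^\op}$ is the isomorphism of representations such that, for every word $\omega$ of weight $\nu$,
\[
Y_\bl[\omega]=(-1)^{\hgt(|\bl|-\nu)}[\omega^*].
\]
The half-twist is $T_\bl=Y_\bl\circ Q^{1/2}_{V_\bl}$.
\end{Definition}

\begin{Comment} \label{Tsquare}
Rescaling a highest weight vector multiplies $[\omega]$ and $[\omega^*]$ by the same scalar, so $T_\bl$ does not depend on the choice of the $v_\lambda$. Clearly $Y_{\bl^\op}Y_\bl=\Id$. Hence $T_{\bl^\op}T_\bl$ acts on each copy of $V_\nu$ by $q^{(\nu,\nu+2\rho)}$, which is the full ribbon twist. For $n=1$ we have $Y_{(\lambda)}=\Id$ and $T_{(\lambda)}=q^{\kappa(\lambda)}\Id$.
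\end{Comment}

\subsection{Bar involution and the global basis}
Up to conventions, the results of this subsection belong to the theory of based modules \cite[Chapter 27]{L}, \cite[Section 2]{BW}. We prove them in the form we need.

Relations (a) and (b) are stable under $\omega\mapsto\bar\omega$. So there is a bar-linear involution $\barr_\bl$ of $V_\bl$ with
\begin{equation} \label{eq:bardef}
\barr_\bl(\ev(\omega))=\ev(\bar\omega).
\end{equation}
It preserves weight spaces, and by Lemma \ref{present} it preserves $V_\bl^\ZZ$.

\begin{Lemma} \label{barlemma}
We have $\barr_\bl(xv)=\bar x\,\barr_\bl(v)$ for all $x\in U_q(\g)$ and $v\in V_\bl$. If $n\geq2$, then $\barr_\bl=(\barr_{\lambda_1}\otimes\barr_{\bl'})\circ\Xi$.
\end{Lemma}

\begin{proof}
For $n=1$, $\barr_\bl$ is the usual bar involution of $V_{\lambda_1}$. For $n\geq2$, let $\psi=(\barr_{\lambda_1}\otimes\barr_{\bl'})\circ\Xi$. By Proposition \ref{goodR} and induction, $\psi(xv)=\bar x\psi(v)$. Since $\Xi$ fixes $v_{\lambda_1}\otimes w$, we also have $\psi(v_{\lambda_1}\otimes w)=v_{\lambda_1}\otimes\barr_{\bl'}(w)$. Thus $\psi$ satisfies Equation (\ref{eq:bardef}).
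\end{proof}

We now recall the canonical basis $\{C(b):b\in B_\bl\}$. For $n=1$, put $C(a)=G(a)v_{\lambda_1}$. For $n\geq2$, the vectors $C(a)\otimes C(b)$ with $a\in B_{\lambda_1}$ and $b\in B_{\bl'}$ form a $\ZZ$-basis of $V^\ZZ_\bl$, by induction. In this basis $\barr_\bl$ has entries in $\ZZ$, and it is unitriangular by Lemma \ref{barlemma}. By \cite[Lemma 24.2.1]{L}, applied in each weight space, there is a unique $\barr_\bl$-invariant weight vector
\[
C(a\otimes b)\in C(a)\otimes C(b)+\sum_{\wt a'>\wt a}q^{-1}\bz[q^{-1}]\;C(a')\otimes C(b').
\]
So the $C(b)$ for $b\in B_\bl$ form a $\ZZ$-basis of $V_\bl^\ZZ$ and an $\Aa$-basis of $\LL_\bl$, and $C(b)$ has residue $b$. Note that, for $n=2$,
\begin{equation} \label{eq:Chigh}
C(b_\lambda\otimes a)=v_\lambda\otimes G(a)v_\mu=\ev(\sv_\lambda\,G(a)\,\sv_\mu).
\end{equation}

\begin{Definition} \label{Adef}
Let $b\in B_\bl$. Let $h$ be the highest weight element of its component, and let $a\in B_{\hw(b)}$ correspond to $b$ under the isomorphism of that component with $B_{\hw(b)}$. Set
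\[
A(b)=G(a)\,\pi(C(h)).
\]
\end{Definition}

In particular, $A(h)$ is the singular vector in the class $[C(h)]$. Let $V_\bl^{>\nu}$ denote the sum of the isotypic components of $V_\bl$ with highest weight greater than $\nu$.

\begin{Proposition} \label{Aprop}
\mbox{}
\begin{enumerate}
\item \label{A1} The $A(b)$ form an $\Aa$-basis of $\LL_\bl$, and $A(b)$ has residue $b$. This basis is the union of the global bases of the summands in a decomposition of $V_\bl$ into irreducibles.
\item \label{A2} Each $A(b)$ is fixed by $\barr_\bl$.
\item \label{A3} $A(b)-C(b)\in V_\bl^{>\hw(b)}$.
\item \label{A4} The image of $V_\bl^\ZZ$ in $M(V_\bl)$ has $\ZZ$-basis $\{[A(h)]\}$, where $h$ runs over the highest weight elements of $B_\bl$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(\ref{A1}) By Theorem \ref{Kash}(\ref{Kunique}), $\pi$ preserves $\LL_\bl$, and the induced map fixes each highest weight element $h$. So $A(h)$ is a singular vector in $\LL_\bl$ with residue $h$. Let $\nu=\wt h$. The module map $V_\nu\to V_\bl$ taking $v_\nu$ to $A(h)$ commutes with the Kashiwara operators. It therefore takes $\LL_\nu$ into $\LL_\bl$, and induces the isomorphism of $B_\nu$ with the component of $h$. It takes $G(a)v_\nu$ to $A(b)$, so $A(b)$ has residue $b$. Now apply Nakayama's lemma in each weight space.

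(\ref{A2}) By Lemma \ref{barlemma}, $\barr_\bl$ commutes with $\pi$ and with each $G(a)$.

(\ref{A3}) Let $\nu=\hw(b)$, and use induction on $\hgt(|\bl|-\nu)$. The $C(b')$ with $\hw(b')>\nu$ lie in $V_\bl^{>\nu}$ by the inductive hypothesis. They form a basis of it, by counting dimensions in each weight space. With $h$ and $a$ as in Definition \ref{Adef}, $A(h)-C(h)$ is a vector of weight $\nu$ in $\sum_iF_iV_\bl$, so it lies in $V_\bl^{>\nu}$. Hence
\[
A(b)\equiv G(a)C(h)\pmod{V_\bl^{>\nu}}.
\]
If $\hw(b')\not>\nu$, the two sides thus have the same coefficient $f$ of $C(b')$. The right side shows that $f$ is a bar-invariant element of $\ZZ$. The left side shows that $f\in\delta_{b,b'}+\mm$. A bar-invariant Laurent polynomial which is regular at $\infty$ is constant, so $f=\delta_{b,b'}$.

(\ref{A4}) If $b$ is not a highest weight element, then by (\ref{A3}) the vector $C(b)$ lies in a sum of irreducibles whose highest weights are greater than $\wt b$. So $[C(b)]=0$. The remaining classes $[C(h)]=[A(h)]$ are linearly independent by (\ref{A1}).
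\end{proof}

Following \cite{T1,T2}, let $\Theta_\bl$ be the bar-linear endomorphism of $V_\bl$ with
\begin{equation} \label{eq:Theta}
\Theta_\bl A(b)=q^{-(\wt b,\wt b)/2+(\wt b,\rho)}A(b).
\end{equation}

\section{Main Theorem} \label{main}

\begin{Theorem} \label{main_th}
Let $\g$ be any symmetrizable Kac-Moody algebra, and let $\bl=(\lambda_1,\ldots,\lambda_n)$ and $\bmu$ be nonempty sequences of dominant weights.
\begin{enumerate}
\item \label{M1} On $V_\bl\otimes V_\bmu$,
\[
\sigma^{br}=(T_\bmu^{-1}\otimes T_\bl^{-1})\,T_{\bl\bmu}\qquad\text{and}\qquad
\sigma^{dr}=(Y_\bmu^{-1}\otimes Y_\bl^{-1})\,Y_{\bl\bmu}.
\]
\item \label{M2} For every $b\in B_\bl$, with $\nu=\hw(b)$,
\[
T_\bl A(b)=(-1)^{\hgt(|\bl|-\nu)}\,q^{\kappa(\nu)}\,A(s_\bl(b)).
\]
\item \label{M3} Let $V$ and $W$ be representations with crystal bases $(\LL,B)$ and $(\LL',B')$. Then $\sigma^{dr}_{V,W}(\LL\otimes\LL')=\LL'\otimes\LL$, and the induced map modulo $\mm$ is
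\[
b\otimes b'\mapsto(-1)^{\hgt(\hw(b)+\hw(b')-\hw(b\otimes b'))}\,\sigma^{cr}_{B,B'}(b\otimes b').
\]
\item \label{M4} $T_\bl=q^{\kappa(\lambda_1)+\cdots+\kappa(\lambda_n)}\,\Rev\circ(\Theta_{\lambda_1}^{-1}\otimes\cdots\otimes\Theta_{\lambda_n}^{-1})\circ\Theta_\bl$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{Step 1: the half-twist braid reverses words.} We claim that
\begin{equation} \label{eq:Ttau}
T_\bl=q^{\kappa(\lambda_1)+\cdots+\kappa(\lambda_n)}\,\tau_\bl.
\end{equation}
This is clear for $n=1$, so let $n\geq2$. Both sides are module maps, so we may compare them on $M(V_\bl)$. By Lemma \ref{present}, that space is spanned by the classes of words
\[
\omega=\sv_{\lambda_1}\,x_1\,\sv_{\lambda_2}\cdots x_{n-1}\,\sv_{\lambda_n},\qquad x_j\in U^-_{-\beta_j}.
\]
For $1\leq j\leq n$, put
\[
p_j=\ev(\sv_{\lambda_j}\,x_j\cdots x_{n-1}\,\sv_{\lambda_n}),\qquad
l_j=\ev(\sv_{\lambda_j}\,x_{j-1}^*\cdots x_1^*\,\sv_{\lambda_1}),
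\]
and $t_j=\tau_{(\lambda_j,\ldots,\lambda_n)}(p_j)$. Let $\gamma_j$ be the weight of the word defining $p_j$, so that $\gamma_n=\lambda_n$ and $\gamma_1=\nu$ is the weight of $\omega$. For $j<n$ we have $p_j=v_{\lambda_j}\otimes x_jp_{j+1}$. Since $\tau$ commutes with $x_j$, Equations (\ref{eq:Rhigh}) and (\ref{eq:tau}) give
\begin{equation} \label{eq:tj}
t_j=q^{(\lambda_j,\gamma_j-\lambda_j)}\,x_jt_{j+1}\otimes v_{\lambda_j}.
\end{equation}

Define vectors in $V_{\bl^\op}$ by $u_1=t_1$ and $u_j=t_j\otimes x_{j-1}^*l_{j-1}$ for $2\leq j\leq n$. Then $u_1=\tau_\bl(\ev(\omega))$ and $u_n=l_n=\ev(\omega^*)$. For $j<n$, we use in turn Equation (\ref{eq:tj}), Lemma \ref{slide} and Equation (\ref{eq:kappa}):
\begin{align*}
[u_j]&=q^{(\lambda_j,\gamma_j-\lambda_j)}\,[x_jt_{j+1}\otimes l_j]\\
&=(-1)^{\hgt\beta_j}\,q^{(\lambda_j,\gamma_j-\lambda_j)+\kappa(\gamma_j-\lambda_j)-\kappa(\gamma_{j+1})}\,[t_{j+1}\otimes x_j^*l_j]\\
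&=(-1)^{\hgt\beta_j}\,q^{\kappa(\gamma_j)-\kappa(\gamma_{j+1})-\kappa(\lambda_j)}\,[u_{j+1}].
\end{align*}
Combining these $n-1$ identities,
\begin{equation} \label{eq:reverse}
\tau_\bl[\omega]=(-1)^{\hgt(|\bl|-\nu)}\,q^{\kappa(\nu)-\kappa(\lambda_1)-\cdots-\kappa(\lambda_n)}\,[\omega^*].
\end{equation}
This proves Equation (\ref{eq:Ttau}).

\emph{Step 2: proof of (\ref{M1}).} The first formula follows from Equations (\ref{eq:tau}) and (\ref{eq:Ttau}). By naturality of the braiding, $\sigma^{dr}_{V,W}=(Q_W^{1/2}\otimes Q_V^{1/2})\,\sigma^{br}_{V,W}\,Q^{-1/2}_{V\otimes W}$. Substituting the first formula gives the second.

\emph{Step 3: proof of (\ref{M2}) for two factors.} For any $n$, statement (\ref{M2}) is equivalent to
\begin{equation} \label{eq:YA}
Y_\bl A(b)=(-1)^{\hgt(|\bl|-\hw(b))}A(s_\bl(b)).
\end{equation}
Since $Y_\bl$ is a module map and $s_\bl$ is a crystal isomorphism, Definition \ref{Adef} shows that it is enough to check this when $b$ is a highest weight element. In that case both sides are singular, so it is enough to compare their classes.

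Let $\bl=(\lambda,\mu)$, and let $b=b_\lambda\otimes a$ be a highest weight element. By Theorem \ref{Kash}(\ref{Khigh}), so is $s_\bl(b)=b_\mu\otimes a^*$. By Equation (\ref{eq:Chigh}) and Theorem \ref{Kash}(\ref{Kstar}),
\[
[A(b)]=[\sv_\lambda\,G(a)\,\sv_\mu],\qquad [A(s_\bl(b))]=[\sv_\mu\,G(a)^*\,\sv_\lambda].
\]
So Equation (\ref{eq:YA}) holds by Definition \ref{Tdef}.

\emph{Step 4: proof of (\ref{M3}).} By Theorem \ref{Kash}(\ref{Kunique}) and the naturality of $\sigma^{dr}$, we may assume that $V=V_\lambda$ and $W=V_\mu$, with their standard crystal bases. Then $\sigma^{dr}=Y_{(\lambda,\mu)}$ by (\ref{M1}). The statement now follows from Step 3 and Proposition \ref{Aprop}(\ref{A1}).

\emph{Step 5: proof of (\ref{M2}) in general.} We determine the matrix of $Y_\bl$ from its residue, its integrality and its bar-invariance, a method familiar from \cite[Chapters 27 and 28]{L}.

By (\ref{M1}), $Y_\bl=(Y_{\bl'}\otimes\Id)\circ\sigma^{dr}_{V_{\lambda_1},V_{\bl'}}$. Compare this with Equation (\ref{eq:sdef}). By (\ref{M3}) and induction on $n$, $Y_\bl$ maps $\LL_\bl$ onto $\LL_{\bl^\op}$ and induces
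\begin{equation} \label{eq:residue}
b\mapsto(-1)^{\hgt(|\bl|-\hw(b))}s_\bl(b).
\end{equation}
To check the sign, write $b=a\otimes b'$ with $b'\in B_{\bl'}$, and let $\eta=\hw(b')$. Then $\sigma^{dr}$ contributes $(-1)^{\hgt(\lambda_1+\eta-\hw(b))}$. The first factor of $\sigma^{cr}(a\otimes b')$ lies in the same component as $b'$, so $Y_{\bl'}$ contributes $(-1)^{\hgt(|\bl'|-\eta)}$.

Now let $h\in B_\bl$ be a highest weight element, and write
\[
Y_\bl A(h)=\sum_{h'}f_{h'}A(h'),
\]
where $h'$ runs over the highest weight elements of $B_{\bl^\op}$ of weight $\wt h$. The reverse of an integral word is integral. So by Lemma \ref{present}, $Y_\bl$ takes the image of $V^\ZZ_\bl$ in $M(V_\bl)$ into the image of $V^\ZZ_{\bl^\op}$. By Proposition \ref{Aprop}(\ref{A4}), each $f_{h'}$ lies in $\ZZ$. The maps $\omega\mapsto\omega^*$ and $\omega\mapsto\bar\omega$ commute, so $Y_\bl$ intertwines the involutions induced by $\barr_\bl$ and $\barr_{\bl^\op}$ on multiplicity spaces. By Proposition \ref{Aprop}(\ref{A2}), each $f_{h'}$ is bar-invariant. Finally, by Equation (\ref{eq:residue}) and Proposition \ref{Aprop}(\ref{A1}),
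\[
f_{h'}\in(-1)^{\hgt(|\bl|-\wt h)}\delta_{h',s_\bl(h)}+\mm.
\]
Hence each $f_{h'}$ is constant, and Equation (\ref{eq:YA}) follows.

\emph{Step 6: proof of (\ref{M4}).} By Proposition \ref{Aprop}(\ref{A2}), $\Theta_\bl$ acts on vectors of weight $\gamma$ as $q^{-(\gamma,\gamma)/2+(\gamma,\rho)}\barr_\bl$. Let $n\geq2$, and let $v\in V_{\lambda_1}$ and $w\in V_{\bl'}$ be weight vectors with $\wt v+\wt w=\gamma$. Since $\Theta$ inverts $q$,
\[
(\Theta_{\lambda_1}\otimes\Theta_{\bl'})D(v\otimes w)=q^{-(\gamma,\gamma)/2+(\gamma,\rho)}\,\barr_{\lambda_1}(v)\otimes\barr_{\bl'}(w).
\]
With Lemma \ref{barlemma}, this gives $(\Theta_{\lambda_1}\otimes\Theta_{\bl'})R=\Theta_\bl$. By Equation (\ref{eq:tau}),
\[
\tau_\bl\,\Theta_\bl^{-1}=\Flip\circ\big(\Theta_{\lambda_1}^{-1}\otimes\tau_{\bl'}\Theta_{\bl'}^{-1}\big).
\]
By induction the right side is $\Rev\circ(\Theta_{\lambda_1}^{-1}\otimes\cdots\otimes\Theta_{\lambda_n}^{-1})$. Now apply Equation (\ref{eq:Ttau}).
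\end{proof}

\begin{Comment}
For $\bl=(\lambda,\mu)$, parts (\ref{M1}) and (\ref{M4}) give $R=(\Theta_\lambda^{-1}\otimes\Theta_\mu^{-1})\Theta_\bl$. This is \cite[Theorem 4.1]{T2} for irreducible factors, from which the general case follows by naturality. To see this, one must check that $\barr_\bl$ is the involution constructed there. Both are compatible with $x\mapsto\bar x$. Both send a singular vector whose component in $V_\lambda\otimes v_\mu$ is $y\otimes v_\mu$ to a singular vector with component $\barr_\lambda(y)\otimes v_\mu$; for $\barr_\bl$ this follows from Lemma \ref{barlemma}. A singular vector is determined by that component \cite[Section 2.4]{T2}, so the two involutions agree.
\end{Comment}

\begin{Comment}
In \cite[Section 6]{T1}, $\Theta$ is defined on $V_\lambda\otimes V_\mu$ using the global basis whose highest weight vectors of weight $\nu$ are congruent, modulo $V_\bl^{>\nu}$, to the vectors $v_\lambda\otimes G(a)v_\mu$ with $b_\lambda\otimes a$ a highest weight element of weight $\nu$. By Equation (\ref{eq:Chigh}) and Proposition \ref{Aprop}(\ref{A3}), that basis is $\{A(b)\}$. So Definition \ref{Adef} extends Tingley's basis to $n$ factors, and his operator is the one in Equation (\ref{eq:Theta}). Therefore the construction of \cite{T1} gives the standard $R$-matrix for all $\g$, as asked in \cite[Question 1]{T1}.
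\end{Comment}

\begin{Comment}
By Proposition \ref{Aprop}(\ref{A3}), part (\ref{M2}) also holds with the canonical basis $C$ in place of $A$, as a congruence modulo $V_{\bl^\op}^{>\nu}$.
\end{Comment}

\begin{Comment}
For an example with multiplicity, take $i\neq j$ with $(\alpha_i,\alpha_j)\neq0$, and suppose $\lambda$ is positive on $H_i$ and $H_j$. Let $\nu=2\lambda-\alpha_i-\alpha_j$. The singular elements of $A$ of weight $\nu$ in $V_\lambda\otimes V_\lambda$ are $\pi(v_\lambda\otimes F_iF_jv_\lambda)$ and $\pi(v_\lambda\otimes F_jF_iv_\lambda)$. The braiding interchanges them and multiplies by $q^{\kappa(\nu)-2\kappa(\lambda)}$. For the adjoint representation of $\mathfrak{sl}_3$, with $d_i=1$, this gives the eigenvalues $\pm q^{-3}$ on the two copies of the adjoint representation.
\end{Comment}

The next result is due to Savage \cite{Sav}. The proof here needs neither quiver varieties nor folding.

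\begin{Corollary}
For any $\g$, the crystal commutor is a coboundary structure. That is, $\sigma^{cr}_{B',B}\sigma^{cr}_{B,B'}=\Id$ and
\[
(\sigma^{cr}_{B',B''}\otimes\Id)\circ\sigma^{cr}_{B,B'\otimes B''}=(\Id\otimes\sigma^{cr}_{B,B'})\circ\sigma^{cr}_{B\otimes B',B''}.
\]
\end{Corollary}

\begin{proof}
The first identity holds because $*$ is an involution. For the second, we may take the three crystals to be $B_\lambda$, $B_\mu$ and $B_\eta$. By Theorem \ref{main_th}(\ref{M1}), the two corresponding composites of $\sigma^{dr}$ both equal $Y_{(\lambda,\mu,\eta)}$. Reduce modulo $\mm$ using Theorem \ref{main_th}(\ref{M3}), and forget the signs.
\end{proof}

Because Theorem \ref{main_th}(\ref{M2}) is exact, it can also be specialized at $q=1$. Let $\sV_\lambda$ be the irreducible $\g$-module of highest weight $\lambda$, and define $\sV_\bl$ and $M(\sV_\bl)$ as before.

\begin{Corollary}
$M(\sV_\bl)$ has a basis $\{c_h\}$, indexed by the highest weight elements of $B_\bl$, such that $\Rev(c_h)=(-1)^{\hgt(|\bl|-\wt h)}c_{s_\bl(h)}$. In particular,
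\[
\ch S^2\sV_\lambda-\ch\Lambda^2\sV_\lambda=\sum_{a\in B_\lambda,\ a^*=a}(-1)^{\hgt(\lambda-\wt a)}\,\ch\sV_{\lambda+\wt a},
\]
where $\wt a$ is the weight of $a$ in $B_\lambda$.
\end{Corollary}

\begin{proof}
Make $\bc$ a $\ZZ$-module by $q\mapsto1$. Then $V^\ZZ_\lambda\otimes_\ZZ\bc=\sV_\lambda$, with the $F_i$ acting as Chevalley generators \cite[Section 33.1]{L}. So $V^\ZZ_\bl\otimes_\ZZ\bc=\sV_\bl$, and $V_\bl$ and $\sV_\bl$ have the same multiplicities. Let $M^\ZZ$ be the image of $V_\bl^\ZZ$ in $M(V_\bl)$. The map $V_\bl^\ZZ\to M^\ZZ$ induces a surjection $M(\sV_\bl)\to M^\ZZ\otimes_\ZZ\bc$. It is an isomorphism, by Proposition \ref{Aprop}(\ref{A4}) and a dimension count in each weight. Let $c_h$ correspond to $[A(h)]\otimes1$.

The proofs of Lemma \ref{slide} and Equation (\ref{eq:reverse}) apply to $\g$-modules, with $q=1$, $\sigma^{br}=\Flip$ and $\tau_\bl=\Rev$. So $\Rev$ acts on $M(\sV_\bl)$ as the specialization of $Y_\bl$, and the first claim follows from Equation (\ref{eq:YA}). For the second, take the trace of $\Flip$ on each weight space of $M(\sV_\lambda\otimes\sV_\lambda)$. By Theorem \ref{Kash}(\ref{Khigh}), the highest weight elements fixed by $\sigma^{cr}$ are the $b_\lambda\otimes a$ with $a\in B_\lambda$ and $a^*=a$.
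\end{proof}

\section{Future directions} \label{future}

A second problem raised in \cite[Section 5]{T2} is to interpret the twisting of a ribbon by 180 degrees in Kac-Moody type, as Snyder and Tingley \cite{ST} did in finite type using the operator $X$ of Equation (\ref{eq:KR}). Theorem \ref{main_th}(\ref{M1}) and Comment \ref{Tsquare} say that $T_\bl$ behaves like the half-twist of a bundle of ribbons labeled by $\bl$. The following shows that it cannot be replaced by an operator of the same kind as $X$.

\begin{Proposition}
Suppose every representation $V$ has a $\bk$-linear automorphism $X_V$, commuting with all module maps, such that Equation (\ref{eq:KR}) holds for all $V$ and $W$. Then $\g$ is of finite type.
\end{Proposition}

\begin{proof}
Let $V=V_\rho$, $X=X_V$ and $u=Xv_\rho$. The operator $X_{V\otimes V}=(X\otimes X)R$ commutes with the module map $\Flip\circ R$. Canceling $R$ on the right, we get
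\[
(X\otimes X)\circ R\circ\Flip=\Flip\circ R\circ(X\otimes X).
\]
Apply this to $V\otimes v_\rho$. Since $R$ preserves $v_\rho\otimes V$, we find that $R$ preserves $V\otimes u$.

Let $D_\gamma$ act on vectors of weight $\gamma'$ by $q^{(\gamma,\gamma')}$. By Proposition \ref{goodR},
\begin{align*}
R(v_\rho\otimes u)&=v_\rho\otimes D_\rho u,\\
R(F_iv_\rho\otimes u)&=F_iv_\rho\otimes D_{\rho-\alpha_i}u+(q_i-q_i^{-1})\,v_\rho\otimes D_\rho F_iu.
\end{align*}
Hence $D_\rho u$ and $D_\rho F_iu$ lie in $\bk u$, and therefore so does $F_iu$. As $F_i$ is locally nilpotent, $F_iu=0$ for all $i$. A nonzero weight component of $u$ is then a lowest weight vector of the irreducible module $V_\rho$, so $V_\rho$ has finitely many weights. The stabilizer of $\rho$ in the Weyl group is trivial, so the Weyl group is finite.
\end{proof}

We end with two questions that the methods of this note do not settle.

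\begin{Question}
Webster \cite{W} categorified $V_\bl$ and the braid $\tau_\bl$. Is his half-twist functor a perverse equivalence for the filtration by highest weights, inducing $s_\bl$ on simple objects? Theorem \ref{main_th}(\ref{M2}) suggests this, and the analogous statement for Rickard complexes in finite type is proved in \cite{HLLY}.
\end{Question}

\begin{Question}
Relations (b) of Lemma \ref{present} are Serre relations for a larger Cartan matrix, with one new node for each tensor factor. Can $s_\bl$ be identified, on highest weight elements, with a restriction of Kashiwara's involution for that larger algebra? This would replace the recursion (\ref{eq:sdef}) by a single application of $*$.
\end{Question}

\end{document}
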